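# A short proof of the Tsilevich–Vershik theorem on the basic representation of $\widehat{\mathfrak{sl}}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsilevich and Vershik proved that the basic representation of $\widehat{\mathfrak{sl}}_2$ is isomorphic, as a graded unitary $\mathfrak{sl}_2$-module, to a Schur–Weyl module of the infinite symmetric group graded by the stable major index. The isomorphism is a limit of isomorphisms between fusion products and spaces of two-row tableaux. Their proof rests on theorems of Feigin–Feigin, Kedem and Lascoux–Schützenberger. We prove the full statement, for both level one modules, without these theorems. The proof consists of two determinant computations and one three-term recurrence.

## 1. Introduction

### Previous work

The theorem is Theorem 2 of [TV1], together with its finite version, Theorem 1 there. The only proof of the full statement that I know is the original one, which is repeated in [TV2]. It is a short deduction from three substantial results about the Feigin–Loktev fusion product $V_N^*$ of $N$ copies of $\mathbb C^2$ [FL].

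1. The modules $V_N^*$ embed in the level one modules and exhaust them (B. Feigin and E. Feigin). Defining relations for fusion products are found in [FF1] by degenerating a family of ideals and proving an inductive dimension bound. The embedding is obtained in [FF2] by a second induction in a fermionic Fock space.
2. The graded multiplicities in $V_N^*$ are Kostka–Foulkes polynomials. Kedem [Ke] proves this through the cohomology of flag varieties.
3. Kostka–Foulkes polynomials count tableaux by charge (Lascoux and Schützenberger [LS]).

There are other routes to these ingredients. Fusion products can be identified with local Weyl modules and Demazure modules [CP, CL]; see [RRV, §2] for a summary. Characters can be related to tableau statistics through crystals [NY], and the major index appears in the recent crystal decompositions of [DJ]. All these works prove more general results than are needed here.

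### What is new

The theorem is not new; the contribution is a direct proof. We use Schur polynomials to choose a basis of the algebra generated by the operators $e\otimes t^k$, $k\ge0$. We apply this basis to the cyclic vector of $V_N^*$ and to an extremal vector of the level one module. In both cases, the elements whose diagrams fit in a rectangle give independent vectors, and all other elements give zero.

Thus the two vectors have the same annihilator. This gives the embedding, the exhaustion and the graded character at once, with no presentation of $V_N^*$ and no dimension estimate. A recurrence then matches the character with the major index. Kostka–Foulkes polynomials and charge do not occur.

The proof uses four textbook facts:

- the Poincaré–Birkhoff–Witt (PBW) theorem;
- the finite-dimensional representation theory of $\mathfrak{sl}_2$;
- the Frenkel–Kac formulas (1), which are our model of the level one modules;
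- the Cauchy identity (3).

No theorem about fusion products or tableau statistics is assumed.

### Credit for ideas

Studying a fusion product through the annihilator of its cyclic vector is the method of [FF1]. The computation in Lemma 2 is of a known kind. It is used in Wassermann's proof [Wa] of a formula of Segal [Se], and in [TV1, Theorem 3] for weight zero; see also [BFJ]. In [TV1] it serves to study the isomorphism after the main theorem has been proved. The recurrence (6) is the classical one for Rogers–Szegő polynomials. The final passage to orthogonal complements is as in [TV1].

## 2. Definitions and statement

Let $\mathfrak g=\mathfrak{sl}_2$, with standard basis $e,f,h$, and write $x_k=x\otimes t^k$. Let $M_d$ be the irreducible $d$-dimensional $\mathfrak g$-module, with a fixed inner product for which it is *unitary*, meaning $e^*=f$ and $h^*=h$. Put
$$A=\mathbb C[e_0,e_1,e_2,\dots]\subset U(\mathfrak g[t]),$$
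and grade both algebras by the degree in $t$.

### Fusion products

Fix distinct complex numbers $\zeta_1,\dots,\zeta_N$. Let $x_k$ act on $V_N=(\mathbb C^2)^{\otimes N}$ as $\sum_i\zeta_i^k\,x^{(i)}$, where $x^{(i)}$ is $x$ acting in the $i$th factor. Let $v$ be the tensor product of the lowest weight vectors, and put $V_N^{\le d}=A^{\le d}v$.

The line $\mathbb Cv$ is stable under all $f_k$ and $h_k$, so PBW gives $V_N^{\le d}=U(\mathfrak g[t])^{\le d}v$. Hence the *fusion product*
$$V_N^*=\bigoplus_{d\ge0}V_N^{\le d}/V_N^{\le d-1}$$
is a graded $\mathfrak g[t]$-module. It equals $A\bar v_N$, where $\bar v_N$ is the class of $v$ in degree $0$.

### Level one modules

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the ring of symmetric functions, where the $p_k$ are the power sums. Put $H(z)=\exp\sum_{k\ge1}p_kz^k/k$. For $\varepsilon\in\{0,1\}$ let
$$L_\varepsilon=\bigoplus_{c\in\varepsilon+2\mathbb Z}\Lambda\,\Omega_c .$$
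On $\Lambda\Omega_c$ let $h_0=c$, and for $k>0$ let $h_{-k}=p_k$ and $h_k=2k\,\partial/\partial p_k$. Writing $x(z)=\sum_{k\in\mathbb Z}x_kz^{-k-1}$, put
$$
\begin{aligned}
e(z)\,u(p_1,p_2,\dots)\,\Omega_c&=z^{c}\,H(z)\;u(p_1-2z^{-1},\,p_2-2z^{-2},\dots)\,\Omega_{c+2},\\
f(z)\,u(p_1,p_2,\dots)\,\Omega_c&=z^{-c}H(z)^{-1}u(p_1+2z^{-1},\,p_2+2z^{-2},\dots)\,\Omega_{c-2}.
\end{aligned}\tag{1}
$$
These are the Frenkel–Kac realizations of the two irreducible integrable highest weight $\widehat{\mathfrak{sl}}_2$-modules of level one ([FK]; see [Kac, §14.8] and [FLM, Ch. 4]). The module $L_0$ is the basic representation.

The *homogeneous grading* is given by $\deg p_k=k$ and $\deg\Omega_c=\lfloor c^2/4\rfloor$. The operator $x_k$ lowers this degree by $k$. In [TV1] and [FF2] these modules are called $L_{0,1}$ and $L_{1,1}$, and $t$ is replaced by $t^{-1}$.

### Tableaux

Let $T_N$ be the set of standard Young tableaux with $N$ cells and at most two rows. For $\tau\in T_N$, let $d(\tau)$ be the difference of the row lengths. An entry $i$ is a *descent* if $i$ is in the first row and $i+1$ is in the second. The *major index* $\operatorname{maj}\tau$ is the sum of the descents. Define the orthogonal sum
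$$X_N=\bigoplus_{\tau\in T_N}M_{d(\tau)+1}\otimes\tau,$$
with the summand of $\tau$ in degree $\operatorname{maj}\tau$. When $\mathfrak S_N$ acts on the tableaux by Young's orthogonal form, this is the Schur–Weyl decomposition of $(\mathbb C^2)^{\otimes N}$.

Let $\tau^+\in T_{N+2}$ be obtained by adding $N+1$ to the first row of $\tau$ and $N+2$ to the second. Then
$$d(\tau^+)=d(\tau),\qquad \operatorname{maj}\tau^+=\operatorname{maj}\tau+N+1 .$$
So $i_N(u\otimes\tau)=u\otimes\tau^+$ is an isometric embedding $X_N\to X_{N+2}$ of $\mathfrak g$-modules. It preserves the *stable major index*
$$r(\tau)=\lfloor N^2/4\rfloor-\operatorname{maj}\tau .$$

Let $\mathcal X_\varepsilon=\varinjlim(X_N,i_N)$, taken over $N\equiv\varepsilon\pmod 2$ and graded by $r$. Collecting the tableaux with $d(\tau)=2k$ gives
$$\mathcal X_0=\bigoplus_{k\ge0}M_{2k+1}\otimes\Pi_k ,$$
the Schur–Weyl module of the infinite symmetric group considered in [TV1]. Our limits are algebraic; unitary maps between them extend to the Hilbert completions.

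### The theorem

**Theorem.** *Fix $\varepsilon\in\{0,1\}$, and let $N\ge0$ run over the integers congruent to $\varepsilon$ modulo $2$.*

**(a)** (Feigin–Feigin) *The assignment $\bar v_N\mapsto\Omega_{-N}$ defines an injective $\mathfrak g[t]$-homomorphism $V_N^*\to L_\varepsilon$, which takes degree $d$ to degree $\lfloor N^2/4\rfloor-d$. The images $F_N$ increase with $N$, and their union is $L_\varepsilon$. Thus the inclusions define embeddings $j_N:V_N^*\to V_{N+2}^*$ with $\varinjlim(V_N^*,j_N)=L_\varepsilon$.*

**(b)** (Tsilevich–Vershik) *Give $L_\varepsilon$ any inner product for which it is a unitary $\mathfrak g$-module with orthogonal homogeneous components. Give each $V_N^*$ the induced inner product. Then there are degree-preserving unitary $\mathfrak g$-isomorphisms*
$$\rho_N:V_N^*\to X_N\qquad\text{with}\qquad\rho_{N+2}\,j_N=i_N\,\rho_N .$$
*Their limit is a unitary $\mathfrak g$-isomorphism $L_\varepsilon\to\mathcal X_\varepsilon$ that takes the homogeneous grading to the stable major index. Moreover, every degree-preserving unitary $\mathfrak g$-isomorphism $V_N^*\to X_N$, for a single $N$, extends to a degree-preserving unitary $\mathfrak g$-isomorphism $L_\varepsilon\to\mathcal X_\varepsilon$.*

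In particular, the $\mathfrak g$-action on $\mathcal X_0$ extends to the basic representation of $\widehat{\mathfrak{sl}}_2$, in which $u\otimes\tau$ has degree $r(\tau)$. Also, $\rho_{2n}$ identifies the degree $i$ part of the multiplicity space of $M_{2k+1}$ with the span of the tableaux of shape $(n+k,n-k)$ and major index $i$. These are Theorems 2 and 1 of [TV1].

Inner products as in (b) exist because the homogeneous components of $L_\varepsilon$ are finite-dimensional $\mathfrak g$-modules. The usual contravariant Hermitian form is one of them.

## 3. Proof of (a)

For a partition $\lambda$ with at most $m$ parts, put
$$D_\lambda=\det\big(z_i^{\lambda_j+m-j}\big)_{i,j=1}^m,\qquad \Delta=D_\varnothing=\prod_{i<j}(z_i-z_j).$$
The Schur polynomials $s_\lambda=D_\lambda/\Delta$ form a basis of the symmetric polynomials in $z_1,\dots,z_m$. Let $E_{m,\lambda}\in A$ be the image of $s_\lambda$ under the linear map
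$$z_1^{k_1}\cdots z_m^{k_m}\longmapsto\frac1{m!}\,e_{k_1}\cdots e_{k_m}.$$
This map sends the monomial symmetric polynomials to nonzero multiples of the distinct monomials with $m$ factors in $A$. So the $E_{m,\lambda}$, for all $m\ge0$, form a basis of $A$, with $E_{0,\varnothing}=1$. The element $E_{m,\lambda}$ has degree $|\lambda|$ and raises the $h_0$-weight by $2m$.

Fix $N$. Call $(m,\lambda)$ *small* if all the exponents $\lambda_j+m-j$ are less than $N$. Equivalently, $m\le N$ and $\lambda$ fits in the rectangle with $m$ rows and $N-m$ columns. In that case let $\lambda^c$ be the complementary partition, $\lambda^c_j=N-m-\lambda_{m+1-j}$.

**Lemma 1.** *The vectors $E_{m,\lambda}\bar v_N$ with $(m,\lambda)$ small form a basis of $V_N^*$. For all other pairs, $E_{m,\lambda}\bar v_N=0$.*

*Proof.* For $I=\{i_1<\dots<i_m\}\subset\{1,\dots,N\}$, put $v_I=e^{(i_1)}\cdots e^{(i_m)}v$ and $\zeta_I=(\zeta_{i_1},\dots,\zeta_{i_m})$. The operators $e^{(i)}$ commute and have square zero, so
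$$E_{m,\lambda}v=\sum_{|I|=m}s_\lambda(\zeta_I)\,v_I=\sum_{|I|=m}D_\lambda(\zeta_I)\,\frac{v_I}{\Delta(\zeta_I)} .$$
Identify the vector space $V_N$ with the exterior algebra $\bigwedge\mathbb C^N$ by taking the vectors $v_I/\Delta(\zeta_I)$ as its standard basis. With $w_k=(\zeta_1^k,\dots,\zeta_N^k)\in\mathbb C^N$, the formula becomes
$$E_{m,\lambda}v=w_{\lambda_1+m-1}\wedge w_{\lambda_2+m-2}\wedge\dots\wedge w_{\lambda_m}.\tag{2}$$
Since the $\zeta_i$ are distinct, $w_0,\dots,w_{N-1}$ is a basis of $\mathbb C^N$. So the vectors (2) with $(m,\lambda)$ small form a basis of $V_N$.

If $(m,\lambda)$ is not small, expand each factor $w_k$ with $k\ge N$ in terms of $w_0,\dots,w_{N-1}$. This lowers the sum of the indices. So $E_{m,\lambda}v$ is a combination of vectors $E_{m,\mu}v$ with $(m,\mu)$ small and $|\mu|<|\lambda|$. Therefore $E_{m,\lambda}\bar v_N=0$. It also follows that the small pairs with $|\lambda|\le d$ give a basis of $V_N^{\le d}$, which proves the first assertion. $\square$

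Write $S_\mu\in\Lambda$ for the Schur functions, which form a basis of $\Lambda$. The Cauchy identity [Mac, I.(4.3)] reads
$$H(z_1)\cdots H(z_m)=\sum_{\ell(\mu)\le m}s_\mu(z_1,\dots,z_m)\,S_\mu .\tag{3}$$

**Lemma 2.** *If $(m,\lambda)$ is small, then*
$$E_{m,\lambda}\,\Omega_{-N}=(-1)^{m(m-1)/2}\,S_{\lambda^c}\,\Omega_{2m-N}.$$
*For all other pairs, $E_{m,\lambda}\Omega_{-N}=0$.*

*Proof.* The substitution $p_k\mapsto p_k-2z_i^{-k}$ multiplies $H(z_j)$ by $(1-z_j/z_i)^2$. Applying (1) $m$ times therefore gives
$$
\begin{aligned}
e(z_1)\cdots e(z_m)\,\Omega_{-N}
&=\prod_{i<j}(1-z_j/z_i)^2\,\prod_i z_i^{2(m-i)-N}H(z_i)\;\Omega_{2m-N}\\
&=\Delta^2\,\prod_i z_i^{-N}H(z_i)\;\Omega_{2m-N}.
\end{aligned}
$$
To obtain $E_{m,\lambda}\Omega_{-N}$, multiply by $s_\lambda/m!$ and take the coefficient of $(z_1\cdots z_m)^{-1}$. By (3), with square brackets denoting a coefficient,
$$E_{m,\lambda}\Omega_{-N}=\frac1{m!}\sum_{\ell(\mu)\le m}\Big(\big[(z_1\cdots z_m)^{N-1}\big]\,D_\lambda D_\mu\Big)\,S_\mu\,\Omega_{2m-N}.$$
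The coefficient vanishes unless the exponents of $D_\mu$ are the numbers $N-1-(\lambda_j+m-j)$. This happens exactly when $(m,\lambda)$ is small and $\mu=\lambda^c$. In that case each of the $m!$ monomials of $D_\lambda$ has one partner in $D_\mu$. Since $k\mapsto N-1-k$ reverses order, each such product has sign $(-1)^{m(m-1)/2}$. $\square$

*Proof of (a).* Both $w=\bar v_N$ and $w=\Omega_{-N}$ satisfy
$$f_kw=0,\qquad h_kw=-N\delta_{k,0}\,w\qquad(k\ge0).\tag{4}$$
For $\bar v_N$, note that $f_kv=0$, and that $h_kv\in\mathbb Cv$ has class zero in degree $k>0$. For $\Omega_{-N}$, the relations for $h_k$ hold by definition, and $f(z)\Omega_{-N}=z^NH(z)^{-1}\Omega_{-N-2}$ has no negative powers of $z$.

By PBW, the universal $\mathfrak g[t]$-module generated by a vector $w$ subject to (4) is $Aw\cong A$. It maps onto $V_N^*$ and onto $F_N:=A\,\Omega_{-N}$. By Lemmas 1 and 2, the two maps have the same kernel, namely the span of the $E_{m,\lambda}w$ with $(m,\lambda)$ not small. Hence $V_N^*\cong F_N$ as $\mathfrak g[t]$-modules. The statement about degrees holds because $\deg\Omega_{-N}=\lfloor N^2/4\rfloor$ and $e_k$ lowers the homogeneous degree by $k$.

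By Lemma 2, $F_N$ has the basis
$$\{\,S_\mu\,\Omega_{a-b}\ :\ a,b\ge0,\ \ a+b=N,\ \ \mu\text{ fits in the }a\times b\text{ rectangle}\,\}.\tag{5}$$
Replacing $(a,b)$ by $(a+1,b+1)$ keeps $a-b$ fixed and enlarges the rectangle. So $F_N\subset F_{N+2}$, and every basis vector $S_\mu\Omega_c$ of $L_\varepsilon$ lies in $F_N$ for large $N$. $\square$

## 4. Proof of (b)

For a finite-dimensional graded $\mathfrak g$-module $W$, put $\operatorname{ch}W=\sum_{c,d}\dim W_{c,d}\;y^cq^d$, where $W_{c,d}$ is the subspace of weight $c$ and degree $d$.

**Lemma 3.** *$\operatorname{ch}V_N^*=\operatorname{ch}X_N$ for every $N\ge0$.*

*Proof.* Both sides equal $1$ for $N=0$ and $y+y^{-1}$ for $N=1$. We show that both satisfy
$$C_{N+1}=(y+y^{-1})\,C_N+(q^N-1)\,C_{N-1}\qquad(N\ge1).\tag{6}$$

*Tableaux.* Adding the entry $N+1$ to $\tau\in T_N$ changes $d=d(\tau)$ to $d+1$ or, if $d>0$, to $d-1$. This is the Clebsch–Gordan rule $M_{d+1}\otimes M_2\cong M_{d+2}\oplus M_d$, where $M_0=0$. So if the new entry never changed the major index, we would have $\operatorname{ch}X_{N+1}=(y+y^{-1})\operatorname{ch}X_N$.

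The major index changes exactly when $N$ becomes a descent, that is, when the new tableau is $\sigma^+$ for some $\sigma\in T_{N-1}$. It then changes from $\operatorname{maj}\sigma$ to $\operatorname{maj}\sigma+N$. Since $d(\sigma^+)=d(\sigma)$, the correction is $(q^N-1)\operatorname{ch}X_{N-1}$.

*Fusion products.* Let $B(a,b)=\sum q^{|\lambda|}$, summed over the diagrams in the $a\times b$ rectangle, and put $B(a,b)=0$ if $a<0$ or $b<0$. By Lemma 1,
$$\operatorname{ch}V_N^*=\sum_{a+b=N}y^{a-b}B(a,b).$$
Now let $a+b=N+1$ with $a,b\ge1$. The diagrams that fit in the $(a-1)\times b$ rectangle or in the $a\times(b-1)$ rectangle contribute $B(a-1,b)+B(a,b-1)-B(a-1,b-1)$ to $B(a,b)$. Every other diagram contains the whole first row and first column of the $a\times b$ rectangle, a hook of $N$ cells. Removing this hook leaves an arbitrary diagram in the $(a-1)\times(b-1)$ rectangle. Hence
$$B(a,b)=B(a-1,b)+B(a,b-1)+(q^N-1)\,B(a-1,b-1).$$
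For $a=0$ or $b=0$ this identity reads $1=1$. Multiplying by $y^{a-b}$ and summing gives (6). $\square$

*Proof of (b).* Two finite-dimensional graded unitary $\mathfrak g$-modules with orthogonal homogeneous components and equal characters are unitarily isomorphic as graded modules. Indeed, each is an orthogonal sum of homogeneous irreducible submodules. The character determines the number of each type in each degree, and the invariant inner product on an irreducible module is unique up to a positive factor.

By Lemma 3, there is therefore a degree-preserving unitary $\mathfrak g$-isomorphism $V_N^*\to X_N$ for each $N$. Let $\rho_N$ be any one of them. Both $j_N$ and $i_N$ are isometric $\mathfrak g$-maps that raise the degree by $N+1$. For $j_N$ this follows from (a), since $\lfloor(N+2)^2/4\rfloor-\lfloor N^2/4\rfloor=N+1$. So the orthogonal complements of their images are graded submodules with the same character,
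$$\operatorname{ch}X_{N+2}-q^{N+1}\operatorname{ch}X_N .$$
Define $\rho_{N+2}$ to be $i_N\rho_Nj_N^{-1}$ on the image of $j_N$, and any degree-preserving unitary $\mathfrak g$-isomorphism between the complements.

Repeating this step and using (a), we extend $\rho_N$ to a unitary $\mathfrak g$-isomorphism $L_\varepsilon\to\mathcal X_\varepsilon$. At each level $N'\ge N$, the preimage of $u\otimes\tau\in X_{N'}$ has degree $\operatorname{maj}\tau$ in $V_{N'}^*$. Its homogeneous degree is therefore $\lfloor N'^2/4\rfloor-\operatorname{maj}\tau=r(\tau)$. Starting from $N=\varepsilon$ gives the whole compatible family. $\square$

## 5. Remarks

These remarks are not needed for the proof.

**1. The embeddings.** Our $j_N$ are the embeddings used in [TV1], which are defined in [FF2] by the same inclusions. In fact there is no other choice, up to scalars. A $\mathfrak g[t]$-homomorphism $V_N^*\to V_{N+2}^*$ is determined by the image of $\bar v_N$, which has weight $-N$ and is killed by $h_1$. By Lemma 1, that weight space has the basis $e_k\bar v_{N+2}$ with $0\le k\le N+1$. Since $h_1e_k\bar v_{N+2}=2e_{k+1}\bar v_{N+2}$, the image is a multiple of $e_{N+1}\bar v_{N+2}$.

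**2. Schur functions.** The two properties of the isomorphism in [TV1, Theorem 3] follow directly. By (5), the zero weight space of $X_{2k}$ corresponds to the span of the $S_\mu\Omega_0$ with $\mu$ in the $k\times k$ square. The one-row tableau is the only element of $T_{2k}$ with major index $0$. So its zero weight vector corresponds to a multiple of $E_{k,\varnothing}\Omega_{-2k}=\pm S_{(k^k)}\Omega_0$.

**3. Uniqueness of the Schur–Weyl scheme.** The later version [TV2] adds that $(i_N)$ is the only Schur–Weyl scheme preserving the stable major index. To see this, let $\tau^-$ be obtained from $\tau\in T_N$ by adding $N+1$ to the second row and $N+2$ to the first, with $\tau^-=0$ if $d(\tau)=0$. By Schur's lemma and the branching rule, a map $X_N\to X_{N+2}$ commuting with $\mathfrak g$ and $\mathfrak S_N$ has the form
$$u\otimes\tau\mapsto u\otimes(\alpha\tau^++\beta\tau^-),$$
where $\alpha$ and $\beta$ depend only on $d(\tau)$. The difference $\operatorname{maj}\tau^--\operatorname{maj}\tau$ is $0$ or $N$, never $N+1$. So a map preserving $r$ has no $\tau^-$ term, and it equals $i_N$ up to a scalar on each isotypic component.
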